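# Failure of the Hydrodynamic Limit of the Boltzmann Equation at a Contact Discontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero Knudsen number limit of the Boltzmann equation is studied in two space dimensions, when the Euler solution is a planar contact discontinuity with a jump in the tangential velocity. For cutoff soft potentials with $-3<\gamma<-1$, and a jump of any fixed Mach number, we prove that the limit can fail. We construct nonnegative solutions of the unforced equation whose initial data converge strongly, and in relative entropy, to the Maxwellian of the contact discontinuity. They stay uniformly close to bounded local Maxwellians without vacuum. Nevertheless, their weak limit is a mixture of two Maxwellians in a layer that opens from zero width, and its moments do not solve the Euler equations. For the other cutoff kernels, including hard spheres, we obtain this only up to a source of size $\varepsilon^N$, with $N$ arbitrary. The proof combines an expansion around thin interpenetrating streams with a small population of fast particles that suppresses the instability of the expansion.

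## 1. Introduction

Consider the Boltzmann equation in two space dimensions,

$$\mathbf Tf:=f_t+\xi_1f_{x_1}+\xi_2f_{x_2}=\frac1\varepsilon Q(f,f),\qquad x\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2,\quad \xi\in\mathbb R^3,\tag{1.1}$$

where $\varepsilon>0$ is the Knudsen number. Its solutions are also three dimensional solutions independent of $x_3$. The collision operator is

$$Q(f,g)=\frac12\int_{\mathbb R^3}\int_{\mathbb S^2_+}\big(f'g_*'+f_*'g'-fg_*-f_*g\big)B\,d\omega\,d\xi_*,$$

with $\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega$ and $\xi_*'=\xi+\xi_*-\xi'$. If $\hat\theta$ denotes the angle between $\omega$ and $\xi-\xi_*$, we assume Grad's cutoff,

$$B=|\xi-\xi_*|^\gamma b(\hat\theta),\qquad 0<b(\hat\theta)\le C\cos\hat\theta,\qquad -3<\gamma\le1 .\tag{1.2}$$

As $\varepsilon\to0$, one expects $f$ to approach a local Maxwellian

$$\mathbf M_{[\rho,u,\theta]}=\rho(2\pi\theta)^{-3/2}e^{-|\xi-u|^2/2\theta}$$

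whose parameters solve the Euler equations with $p=\rho\theta$:

$$\begin{cases}\rho_t+\operatorname{div}(\rho u)=0,\\ (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla p=0,\\ \big(\tfrac32p+\tfrac12\rho|u|^2\big)_t+\operatorname{div}\big((\tfrac52p+\tfrac12\rho|u|^2)u\big)=0.\end{cases}\tag{1.3}$$

For smooth flows this was justified by Nishida [20] and Caflisch [3]. In slab symmetry, Yu [22] treated non-interacting shocks, Huang, Wang and Yang [15] treated contact discontinuities, and Huang, Wang, Wang and Yang [14] treated Riemann solutions. Recent results on flows with shocks are in [5, 8]. All of these confirm the Euler limit.

In several dimensions a contact discontinuity may carry a tangential velocity jump. It is then a vortex sheet, and the entropy condition no longer determines the flow. Convex integration gives infinitely many admissible weak solutions, see Székelyhidi [21] for incompressible fluids and [18, 13] for barotropic gases. Without shear, contact discontinuities are unique among certain vanishing dissipation limits [17, 7]. For vortex sheet data in the incompressible scaling of the Boltzmann equation, see [1]. It is therefore natural to ask whether the Boltzmann equation selects the planar vortex sheet, or at least whether its limits solve (1.3).

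The purpose of this paper is to show that both answers are negative when $-3<\gamma<-1$. To our knowledge, no failure of the compressible Euler limit of (1.1) was known for strongly convergent data.

The proof has two parts. In the first, the gas on each side of the sheet is cut into thin, almost horizontal tongues with cusped tips. The two families slide into each other like two halves of a deck of cards. This gives solutions of (1.1) up to an error $\varepsilon^N$, for every kernel (1.2). Because of the Kelvin–Helmholtz instability of the thin layers, one cannot expect to remove this error by a stability estimate.

In the second part we remove the error by adjusting the initial data. For soft potentials, very fast particles almost never collide. They carry information from time zero and act on the rest of the gas as a weak absorption that can be prescribed in advance. We use this absorption to reproduce a stabilizing feedback.

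Several tools are borrowed. Homogenized systems with several velocities and one pressure appear in Brenier [2]. The analytic norms of Section 4 follow Caflisch [4]. The splitting in Section 6 is of the type used in [3, 11]. Fast particles play a role in the control theory of the Vlasov equation [9].

We use the micro-macro decomposition of [19]. For a local Maxwellian $\mathbf M$, let $\mathbf P_0$ be the orthogonal projection in $L^2(d\xi/\mathbf M)$ onto the span of $\mathbf M$, $\xi\mathbf M$, $|\xi|^2\mathbf M$. Put $\mathbf P_1=I-\mathbf P_0$ and $\mathbf L_{\mathbf M}g=2Q(\mathbf M,g)$. Then, with $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, cf. [12],

$$-\int \frac{g\,\mathbf L_{\mathbf M}g}{\mathbf M}\,d\xi\ge c\int\langle\xi\rangle^\gamma\frac{|\mathbf P_1g|^2}{\mathbf M}\,d\xi .\tag{1.4}$$

We also use the Grad–Caflisch estimate, proved for all kernels (1.2) in [16]. Let $\mathcal G$ be the class of smooth functions all of whose derivatives are $O(\mathbf M^\varsigma)$ for every $\varsigma<1$. Then $\mathbf L_{\mathbf M}^{-1}$ maps $\mathbf P_1\mathcal G$ into itself.

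## 2. Main result

Fix $\bar\theta>0$ and consider the stationary entropy solution

$$(\bar\rho,\bar u,\bar\theta)=\big(1,\ (\operatorname{sgn}\sin x_2,0,0),\ \bar\theta\big),\qquad \bar{\mathbf M}=\mathbf M_{[\bar\rho,\bar u,\bar\theta]}.\tag{2.1}$$

It has contact discontinuities at $x_2=0$ and $x_2=\pi$. The density and the velocity jump have been normalized by scaling, and $\bar\theta$ determines the Mach number. We work in $|x_2|\le\pi/2$ and extend by the symmetry

$$(x_1,x_2,\xi_1)\mapsto(-x_1,x_2+\pi,-\xi_1).\tag{2.2}$$

We first describe the wave that replaces (2.1). Two streams move along the horizontal translates of a curve $\sigma\mapsto(\sigma,Y(t,\sigma))$. They have masses $m_\pm\,d\sigma$, horizontal velocities $U_\pm$, a common specific volume $V$, and a common pressure $P=\bar\theta V^{-5/3}$. With $D_\pm=\partial_t+U_\pm\partial_\sigma$, they satisfy

$$\begin{cases}\partial_tm_\pm+\partial_\sigma(m_\pm U_\pm)=0,\\ D_\pm U_\pm+Y_\sigma D_\pm^2Y+VP_\sigma=0\quad\text{on }\operatorname{supp}m_\pm,\\ Y_\sigma+V(m_++m_-)=0,\\ P_\sigma-m_+D_+^2Y-m_-D_-^2Y=0.\end{cases}\tag{2.3}$$

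In Section 4 we construct, for every large integer $q$, a solution of (2.3) that we call the *mixing wave*. It has the following properties.

- At $t=0$ we have $U_\pm=\pm1$, $V=1$, $D_\pm Y=0$ on $\operatorname{supp}m_\pm$, and $Y(0,0)=0$.
- There are curves $X_\pm(t)=\pm t+O(t^2)$ such that $m_+>0$ exactly for $\sigma<X_+$, and $m_->0$ exactly for $\sigma>X_-$.
- In the wedge $X_-<\sigma<X_+$, the masses $m_\pm$ are comparable to $|\sigma-X_\pm|^q$.

Put $\bar m=m_++m_-$ and $\mathcal U_\pm=(1/V,(U_\pm,D_\pm Y,0),PV)$. At the height $x_2=Y(t,\sigma)$ define

$$f^0(t,x_2,\xi)=\frac{m_+}{\bar m}\mathbf M_{[\mathcal U_+]}+\frac{m_-}{\bar m}\mathbf M_{[\mathcal U_-]}.\tag{2.4}$$

Then $f^0(0)=\bar{\mathbf M}$. For $t>0$, both Maxwellians are present in a layer of width comparable to $t^{q+1}$. Finally, let

$$\mathcal K=\{(\rho,u,\theta):\ \tfrac12\le\rho\le2,\ |u|\le2,\ \tfrac12\bar\theta\le\theta\le2\bar\theta\}.$$

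**Theorem 2.1.** *Let $-3<\gamma<-1$ and $\bar\theta>0$, and let $l$ be sufficiently large. There are $T>0$, a mixing wave and, for every small $\varepsilon$, a nonnegative solution $f^\varepsilon$ of (1.1) on $[0,T]$ with the following properties.*

*(i) There are $C^2$ fields $(\rho^\varepsilon,u^\varepsilon,\theta^\varepsilon)$ with values in $\mathcal K$ such that*

$$|f^\varepsilon-\mathbf M_{[\rho^\varepsilon,u^\varepsilon,\theta^\varepsilon]}|\le\varepsilon^{1/2}\langle\xi\rangle^{-l}.$$

*(ii) The initial data converge strongly: $\sup_\xi\langle\xi\rangle^l|f^\varepsilon(0)-\bar{\mathbf M}|\to0$ in $L^r(\mathbb T^2)$ for every $r<\infty$, and*

$$\iint\Big(f^\varepsilon\log\frac{f^\varepsilon}{\bar{\mathbf M}}-f^\varepsilon+\bar{\mathbf M}\Big)\Big|_{t=0}dx\,d\xi\to0 .$$

*(iii) For every $t\in[0,T]$, $f^\varepsilon(t)\rightharpoonup f^0(t)$ weakly in $L^1(\langle\xi\rangle^3dx\,d\xi)$.*

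*Consequently, for every $t\in(0,T]$,*

$$\liminf_{\varepsilon\to0}\|f^\varepsilon(t)-\bar{\mathbf M}\|_{L^1_{x,\xi}}\ge c\,t^{q+1},\tag{2.5}$$

*and no subsequence of $f^\varepsilon(t)$ converges strongly in $L^1$. The mass, momentum and energy of $f^0$ do not form a weak solution of (1.3).*

**Remark.** The strength of the discontinuity is arbitrary and does not depend on $\varepsilon$. In particular, the theorem covers the supersonic Mach numbers at which isentropic vortex sheets are stable in the piecewise smooth class [6]. There is no conflict, since our data approach (2.1) only in integral norms.

**Remark.** The data are specially prepared, and we claim nothing about typical perturbations. We also do not prove the theorem for $-1\le\gamma\le1$. For those kernels, Theorem 3.1 below gives all the conclusions for (1.1) with an additional source bounded by $\varepsilon^N\langle\xi\rangle^{-l}$, where $N$ is arbitrary.

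## 3. Reformulated system

For a reason explained in Section 7, we let the Knudsen number vary slightly in time. Put $\varepsilon_t=\varepsilon e^{at}$, where $0\le a\le1$.

Given fields $(\rho,u,\theta)$ with $u_3=0$, set $\mathbf G_0=\mathbf M=\mathbf M_{[\rho,u,\theta]}$ and define microscopic functions $\mathbf G_j$ by

$$\mathbf L_{\mathbf M}\mathbf G_j=e^{at}\,\mathbf P_1\mathbf T\mathbf G_{j-1}-\sum_{i=1}^{j-1}Q(\mathbf G_i,\mathbf G_{j-i}),\qquad 1\le j\le j_0.\tag{3.1}$$

By Galilean invariance and scaling, $\mathbf G_j$ is a finite sum of fixed functions of $(\xi-u)/\sqrt\theta$ in the class $\mathcal G$. Their coefficients are monomials of total order at most $j$ in the derivatives of the fields, multiplied by analytic functions of $(t,\rho,u,\theta)$.

Let $\mathbf G=\sum_{j=1}^{j_0}\varepsilon^j\mathbf G_j$, $v=1/\rho$, $S=pv^{5/3}$ and $D=\partial_t+u\cdot\nabla$. The equation $\mathbf P_0\mathbf T(\mathbf M+\mathbf G)=0$ becomes

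$$D\rho+\rho\operatorname{div}u=0,\qquad Du+v\nabla p=(E_1,E_2,0),\qquad DS=E_3.\tag{3.2}$$

Each $E_i$ is a sum, over $1\le j\le j_0$, of $\varepsilon^j$ times monomials of the above kind with total order at most $j+1$.

We now introduce layer coordinates

$$x_1=\sigma+hz,\qquad x_2=Y(t,\sigma,z),\qquad \eta=\varepsilon^{1/100},\qquad h=2\pi/\lceil\eta^{-2}\rceil.\tag{3.3}$$

Here $z$ labels material curves, and all unknowns are $1$-periodic in $z$. Write $u=(U,DY,0)$, so that $D=\partial_t+U\partial_\sigma$. Write the Jacobian $Y_z-hY_\sigma$ as $hvm$. Then

$$\partial_{x_2}=\frac{\partial_z-h\partial_\sigma}{hvm},\qquad \partial_{x_1}=\partial_\sigma-Y_\sigma\partial_{x_2},\qquad \partial_t|_x=D-u\cdot\nabla,\tag{3.4}$$

and (3.2) becomes a system for $\mathcal W=(m,U,S,Y,p)$:

$$\begin{cases}m_t+(mU)_\sigma=0,\\ DU+Y_\sigma D^2Y+vp_\sigma=E_1+Y_\sigma E_2,\\ DS=E_3,\\ Y_z=h\,(Y_\sigma+vm),\\ p_z=h\,(p_\sigma-mD^2Y+mE_2).\end{cases}\tag{3.5}$$

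System (2.3) is the limit $h,\varepsilon\to0$ when the mass is carried by two values of $U$.

We call a family $F=\mathbf M_{[\rho,u,\theta]}+G$ on $[0,T]$, $T\le1$, *admissible of order $N$ and rate $a$* if $(\rho,u,\theta)\in\mathcal K$, $u_3=0$, and the following bounds hold for $j\le2$, with $C$ independent of $\varepsilon$:

$$|\nabla(\rho,\theta)|+|D(\rho,u,\theta)|+|\operatorname{div}u|\le C,\qquad|\partial^j_{t,x}(\rho,u,\theta)|\le C\varepsilon^{-j/25},\tag{3.6}$$

$$|\partial_{t,x}^jG|\le C\varepsilon^{3/4-j/25}\mathbf M,\tag{3.7}$$

$$\mathcal E:=\mathbf TF-\varepsilon_t^{-1}Q(F,F),\qquad|\partial_x^j\mathcal E|\le C\varepsilon^N\mathbf M^{1/2}.\tag{3.8}$$

The shear may be as large as $\varepsilon^{-1/25}$, and no stability is assumed. Theorem 2.1 reduces to the next two theorems.

**Theorem 3.1.** *Let $-3<\gamma\le1$ and $N\ge1$. There are $T>0$ and a mixing wave on $[0,2T]$ with the following property. For every $t_0\in(0,T)$ and every choice of $a=a(\varepsilon)\in[0,1]$, there is an admissible family of order $N$ and rate $a$ such that, for every continuous $\Phi$,*

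$$\Phi(\rho,u,\theta)(t)\rightharpoonup\Big(\frac{m_+}{\bar m}\Phi(\mathcal U_+)+\frac{m_-}{\bar m}\Phi(\mathcal U_-)\Big)(t+t_0)\tag{3.9}$$

*weakly-$*$ in $L^\infty(\mathbb T^2)$, uniformly in $t\in[0,T]$.*

**Theorem 3.2.** *Let $-3<\gamma<-1$ and let $l$ be large. There are $N$ and $a(\varepsilon)\in(0,1]$, depending only on $B$, $\mathcal K$ and $l$, with the following property. For every admissible family of order $N$ and rate $a$, and for small $\varepsilon$, equation (1.1) has a nonnegative solution on $[0,T]$ with $|f-F|\le\varepsilon\langle\xi\rangle^{-l}$.*

*Proof of Theorem 2.1.* Apply both theorems for each fixed $t_0$. The right side of (3.9) is continuous in time with values in $L^1$. By a diagonal argument we can let $t_0=t_0(\varepsilon)\to0$ so slowly that (i) holds and (3.9) holds with $t_0=0$. This gives (iii). At $t=0$, it shows that the fields converge in measure to (2.1), and (ii) follows from (i) by dominated convergence.

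The bound (2.5) follows from (2.4) and weak lower semicontinuity. By (i), a strong limit would be a local Maxwellian, which $f^0(t)$ is not.

Finally, $f^0$ satisfies the local conservation laws with its kinetic fluxes. Its flux $\int\xi_1\xi_2f^0d\xi$ differs from the Euler flux of its moments by

$$-m_+m_-(U_+-U_-)^2/\bar m .$$

This is nonzero in the layer and zero outside it, so its $x_2$-derivative does not vanish. Since $f^0$ is independent of $x_1$, the first momentum equation in (1.3) fails. ∎

## 4. Construction of the mixing wave

Fix an integer $k_0\ge10$ and set

$$q=k_0+2,\qquad \vartheta=\frac1{4q},\qquad c_0=(5\bar\theta/3)^{1/2},\qquad\kappa=\frac{\min(1,c_0)}{20}.$$

System (2.3) is not hyperbolic in the wedge, so there we work with analytic functions.

### 4.1. The equations in the wedge

Put

$$\mathcal D=m_+D_++m_-D_-,\qquad W=\mathcal DY/\bar m,\qquad\varpi=m_+m_-(U_+-U_-)^2,\qquad\Pi=P+V\varpi.$$

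The third equation of (2.3) gives $D_\pm Y=W\mp Vm_\mp(U_+-U_-)$. In view of the mass equations, the last two equations of (2.3) are equivalent to

$$W_\sigma=-\mathcal DV,\qquad\Pi_\sigma=\mathcal DW.\tag{4.1}$$

The function $Y$ is recovered from the closed form

$$dY=-V\bar m\,d\sigma+\big(W+V(m_+U_++m_-U_-)\big)dt.\tag{4.2}$$

Near $(\Pi,\varpi)=(\bar\theta,0)$ we can write $V=\mathcal V(\Pi,\varpi)$. Define $\Gamma$ by $\Gamma(\bar\theta)=0$ and $\Gamma'(\Pi)=(-\mathcal V_\Pi(\Pi,0))^{1/2}$, so that $\Gamma'(\bar\theta)=1/c_0$. For $R_\pm=\Gamma(\Pi)\pm W$, system (4.1) reads

$$\partial_\sigma R_\pm=\pm\Gamma'(\Pi)\,\mathcal DR_\pm+O(\varpi)\,\mathcal D\Pi+O(1)\,\mathcal D\varpi,\tag{4.3}$$

with coefficients analytic in $(\Pi,\varpi)$.

Next we straighten the two tips. Let $\alpha=t-y$, $\beta=t+y$, $r=\alpha+\beta=2t$, and

$$\sigma=y+\Xi,\qquad\Xi=\frac\beta r(X_+-t)+\frac\alpha r(X_-+t),$$

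where $\dot X_+=U_+|_{\alpha=0}$, $\dot X_-=U_-|_{\beta=0}$ and $X_\pm(0)=0$. The wedge becomes $\{\alpha,\beta>0\}$, and

$$\partial_\sigma=\frac{\partial_\beta-\partial_\alpha}{1+\Xi_y},\qquad D_+=2\partial_\beta+w_+(\partial_\alpha-\partial_\beta),\qquad w_+=1-\frac{U_+-\Xi_t}{1+\Xi_y}.$$

By the choice of $X_+$, we have $w_+=0$ on $\alpha=0$. Write $m_+=\kappa\alpha^{q-1}(\alpha+\mu_+)$. The equations of the stream $+$ are then

$$\begin{aligned}D_+\mu_+&=-qw_+-(q-1)\mu_+w_+/\alpha-(\alpha+\mu_+)\partial_\sigma U_+,\\ D_+U_+&=V\bar m\,D_+\big(W-Vm_-(U_+-U_-)\big)-VP_\sigma.\end{aligned}\tag{4.4}$$

The stream $-$ is treated symmetrically, with $\alpha$ and $\beta$ exchanged. We impose

$$U_+=1,\ \ \mu_+=0,\ \ R_-=0\ \text{ on }\beta=0;\qquad U_-=-1,\ \ \mu_-=0,\ \ R_+=0\ \text{ on }\alpha=0.\tag{4.5}$$

Thus each stream enters the wedge with its original mass and horizontal velocity, and no sound enters.

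### 4.2. Existence

For small $\delta>0$ let

$$d=\vartheta-\max(|\arg\alpha|,|\arg\beta|)-\delta^{-1}\operatorname{Re}r,\qquad\Omega=\{(\alpha,\beta)\in(\mathbb C\setminus0)^2:\ d>0\}.$$

Let $\partial$ stand for $\partial_\alpha$ or $\partial_\beta$, and $Z$ for $\alpha\partial_\alpha$ or $\beta\partial_\beta$. For holomorphic $g$ on $\Omega$ and $k\ge2$, set

$$\|g\|_{\mathcal X^k_\nu}=\sum_{j<k}\sup|r|^{j-\nu}|\partial^jg|+\sup d^{1/2}|r|^{k-\nu}|\partial^kg|,$$

$$\|g\|_{\mathcal B^k_\nu}=\sum_{j\le k}\sup|r|^{j-\nu}|\partial^jg|+\sup d^{1/2}|r|^{k-\nu}|Z\partial^kg|.$$

We have $\mathcal X^{k+1}_\nu\subset\mathcal B^k_\nu\subset\mathcal X^k_\nu$, and $Z$ maps $\mathcal B^k_\nu$ to $\mathcal X^k_\nu$. Both families are closed under products, with the weights $\nu$ adding. The inclusion $\mathcal X^k_{\nu+1}\subset\mathcal X^k_\nu$ has norm $O(\delta)$. By Cauchy's estimate, each further $Z$ costs a factor $C/d$. Traces on $\alpha=0$ and $\beta=0$ are taken along rays.

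The principal part of (4.3) for $R_+$ is

$$A_+=(1-\kappa'\alpha^q)\partial_\beta-(1+\kappa'\beta^q)\partial_\alpha,\qquad\kappa'=2\kappa/c_0.$$

**Lemma 4.1.** *The following hold uniformly for small $\delta$, together with their symmetric versions.*

*(i) Let $g\in\mathcal B^k_\nu$ vanish on $\alpha=0$, and let $\tilde g\in\mathcal B^k_{\tilde\nu}$, where $\nu,\tilde\nu\ge k$. Then $g\,\partial_\alpha\tilde g\in\mathcal X^k_{\nu+\tilde\nu-1}$. If $\tilde g$ also vanishes on $\alpha=0$, the same holds for $g\tilde g/\alpha$.*

*(ii) For $\nu\ge k$, the map $g\mapsto\int_0^\beta g(\alpha,\beta')\,d\beta'$ has norm $O(\delta)$ from $\mathcal X^k_\nu$ to $\mathcal B^k_\nu$.*

*(iii) For $\nu\ge0$, the solution of $A_+R=r^qg$, $R|_{\alpha=0}=0$, satisfies $\|R\|_{\mathcal X^{k+1}_\nu}\le C\delta\|g\|_{\mathcal X^k_\nu}$.*

*Proof.* (i) The formula $g/\alpha=\int_0^1\partial_\alpha g(s\alpha,\beta)\,ds$ bounds $k-1$ derivatives of $g/\alpha$. Leibniz' rule then bounds $\alpha\,\partial^k(g/\alpha)$. The only remaining terms are $g\,\partial_\alpha\partial^k\tilde g=(g/\alpha)\,Z\partial^k\tilde g$ and $\tilde g\,\partial^k(g/\alpha)=(\tilde g/\alpha)\,\alpha\,\partial^k(g/\alpha)$, and both are controlled.

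(ii) Along the segment from $\beta$ to $0$, the function $d$ increases at a rate at least $c/\delta$. Hence

$$\int d^{-1/2}|d\beta'|\le C\delta,\qquad\int d^{-3/2}|d\beta'|\le C\delta\, d(\alpha,\beta)^{-1/2}.\tag{4.6}$$

This controls the pure $\alpha$-derivatives of the integral. A derivative containing $\partial_\beta$ removes the integral and gains a factor $|r|\le C\delta$.

(iii) Follow the characteristic through $(\alpha,\beta)$ on which the first coordinate is $\alpha_s=(1-s)\alpha$, $0\le s\le1$. The second coordinate satisfies

$$\frac{d\beta_s}{ds}=\alpha\,\frac{1-\kappa'\alpha_s^q}{1+\kappa'\beta_s^q}.$$

Let $\vartheta_0=\max(|\arg\alpha|,|\arg\beta|)$. For small $\delta$ we have $|\arg(\alpha(1-\kappa'\alpha_s^q))|\le\vartheta_0$. On the ray $\arg\beta_s=\vartheta_0$ we have $0\le\arg(1+\kappa'\beta_s^q)\le\vartheta_0$, and symmetrically on the opposite ray. Thus the sector $|\arg\beta_s|\le\vartheta_0$ is invariant. Moreover,

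$$\frac{d}{ds}\operatorname{Re}(\alpha_s+\beta_s)=-\kappa'\operatorname{Re}\frac{\alpha(\alpha_s^q+\beta_s^q)}{1+\kappa'\beta_s^q}\le-c|\alpha||r|^q .$$

So the path stays in $\Omega$, and (4.6) holds along it with $|d\beta'|$ replaced by $|r|^q|d\alpha_s|$.

Let $Z_0=\alpha\partial_\alpha+\beta\partial_\beta$. Up to a factor $1+O(r^q)$, the operator $tA_+$ equals $t\partial_y+O(r^q)Z_0$, and $Z_0$ commutes with $t\partial_y$. Therefore

$$A_+Z_0^jR=\sum_{i\le j}\big(O(r^q)Z_0^ig+O(r^{q-1})Z_0^iR\big),\qquad Z_0^jR|_{\alpha=0}=0.$$

Gronwall's inequality along the path gives $|Z_0^jR|\le C\delta|r|^\nu\|g\|$ for $j\le k$. For $j=k+1$ it gives the same bound with a factor $d^{-1/2}$. Derivatives containing $t\partial_y$ are read off from the equation. The fields $Z_0$ and $t\partial_y$ generate $r\partial_\alpha$ and $r\partial_\beta$, so the claim follows. ∎

**Proposition 4.2.** *For small $\delta$, problem (4.3)–(4.5) has a holomorphic solution on $\Omega$, real for real $(\alpha,\beta)$. It extends to a $C^{k_0-1}$ mixing wave on $[0,T_0]\times\mathbb R$ for some $T_0>0$. For $\pm\sigma\ge1$ we have $V=1$ and $U_\mp=\mp1$, while $m_\mp$ and $Y$ depend only on $\sigma\pm t$.*

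*Proof.* Let $2\le k\le k_0$. We take the unknowns in the Banach space defined by

$$U_+-1,\ \mu_+\in\mathcal B^k_{k_0},\qquad\partial_\beta(U_+,\mu_+)\in\mathcal X^k_{k_0-1},\qquad\mu_+|_{\alpha=0}=0,\qquad R_\pm\in\mathcal X^{k+1}_{k_0+1},$$

together with the symmetric conditions on the stream $-$. All bounds below are uniform on the ball of radius $2$.

The value of $d$ does not decrease when $(\alpha,\beta)$ is replaced by $(0,r)$. Hence $\Xi_t$, $\Xi_y$ and $w_\pm$ belong to $\mathcal B^k_{k_0}$. The factor $\alpha^{q-1}$ in $m_+$ turns $\partial_\alpha$ into a field $Z$. Hence $m_\pm U_\pm^j\in\mathcal X^{k+1}_q$ for $j\le2$. It follows that

$$\varpi\in\mathcal X^{k+1}_{2q},\qquad W,\ V-1\in\mathcal X^{k+1}_{k_0+1}.$$

By these facts and Lemma 4.1(i), equations (4.4) take the form $\partial_\beta(\mu_+,U_+)=g_1$ with $g_1\in\mathcal X^k_{k_0}$. Likewise (4.3) takes the form $A_+R_+=r^qg_2$ with $g_2\in\mathcal X^k_{k_0+1}$. The functions $g_1,g_2$ depend analytically and boundedly on the unknowns.

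By Lemma 4.1(ii) and (iii), integrating with the data (4.5) gives an analytic map with values in a ball of radius $C\delta$. This map is a contraction of the unit ball. Its fixed point for $k=k_0$ is the solution in the wedge. It is real by uniqueness.

For $\sigma\ge X_+(t)$, set $m_+=0$, $U_-=-1$ and $m_-=\kappa\,\ell(\sigma+t)^q$. Here $\ell$ is defined for small arguments by $\ell(X_+(t)+t)=2t$. It is extended as a nondecreasing function equal to $1$ on $[1/2,\infty)$. Take $R_+=0$. Then (2.3) reduces to the scalar equation

$$\partial_\sigma R_-=-\Gamma'(\Pi)\,m_-D_-R_-.$$

We solve it by characteristics, with the trace of the inner solution on $\sigma=X_+(t)$ and zero data at $t=0$. The trace is small and vanishes to order $k_0+1$ at $t=0$. For small $T_0$ the solution is classical and vanishes for $\sigma\ge1$.

The curve $\sigma=X_+(t)$ is non-characteristic for $(m_-,U_-,V,W)$, and $m_+$ vanishes there to order $q$. So the inner and outer solutions match to order $k_0-1$. The side $\sigma\le X_-(t)$ is symmetric. Finally, define $Y$ by (4.2). ∎

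### 4.3. The linearized system

From now on $(\alpha,\beta)$ are the coordinates of this solution. We use pairs of domains

$$\Omega'=\{|\arg\alpha|,|\arg\beta|<\vartheta',\ |t|<T'\}\subset\Omega,\qquad\Sigma'=[t_0,T']\times\mathbb R.$$

Let $\mathcal C^k$ consist of the functions with $k$ bounded continuous derivatives on $\Sigma'$ whose restriction to the wedge extends holomorphically to $\Omega'$, with $k$ bounded derivatives there. A periodic real parameter $z$ is allowed, and $z$-derivatives are counted.

We shall pass to *smaller domains* a number of times that depends only on $N$. Each time, $\vartheta'$ decreases by a fixed amount and stays above $\vartheta/2$, and $T'$ decreases by a factor independent of $t_0$ and $\varepsilon$. We take $T_0$ small in terms of the number of steps. Constants in estimates may depend on $t_0$.

**Lemma 4.3.** *Let $f_3,f_4\in\mathcal C^k$, $10\le k\le k_0$, be independent of $z$, with all derivatives up to order $k$ bounded by $C|r|^{2q}$ on $\Omega'$. Suppose that for $\pm\sigma\ge\sigma_1\ge2$ we have $f_4=0$ and $f_3=f_3(\sigma\pm t)$.*

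*Then the linearization of (2.3), with sources $f_3,f_4$ in the last two equations, has a solution $(m'_\pm,U'_\pm,V',Y')\in\mathcal C^{k-10}$ on smaller domains. It depends linearly and boundedly on the sources. Moreover:*

- *$m'_\pm$ is supported in $\operatorname{supp}m_\pm$, and on the complex domain $m'_+=O(\alpha^{q-1})$, $m'_-=O(\beta^{q-1})$;*
- *for $\pm\sigma\ge\sigma_1+CT_0$, with $C$ independent of $t_0$, the functions $U'_+,U'_-,V'$ vanish, while $m'_\mp$ and $Y'$ depend only on $\sigma\pm t$.*

*Proof.* In the wedge, subtract from $Y'$ the primitive of $f_3$ in $\sigma$ that vanishes at $y=0$. This leaves sources only in the velocity equations and in the last equation. They belong to $\mathcal X^{k-2}_{2q}$.

Multiply these sources by a small complex parameter and insert them in the fixed point problem of Proposition 4.2. We pose that problem on a smaller $\Omega$, with regularity $k-2$. By uniqueness, the fixed point at parameter zero is the mixing wave. Its derivative in the parameter, at fixed $(t,\sigma)$, solves the linearized system in the wedge. The form of $m_\pm$ gives the stated vanishing at the tips.

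Extend this solution to real functions supported in $|\sigma|<1$, keeping $m'_\pm=0$ outside $\operatorname{supp}m_\pm$. The remaining errors vanish in the wedge. Consider the side $\sigma\ge X_+$. Remove the error in the third equation by changing $m'_-$. The other errors then vanish for $\sigma\ge\sigma_1$.

On this side only one stream is present. The linearized system consists of a transport equation for $U'_-$, then one for $m'_-$, and then the strictly hyperbolic $2\times2$ system obtained from (4.1). The characteristic speeds are

$$\dot\sigma=-1,\qquad\dot\sigma=-1\pm(\Gamma'm_-)^{-1}.$$

Since $\Gamma'm_-<1/4$, we can use $\sigma-X_+(t)$ as the evolution variable on the interval $t_0\le t\le T'$. We take zero initial data and zero incoming boundary data. The compatibility conditions hold because the errors vanish in the wedge. The speeds are bounded for $\sigma\ge1$, so the solution vanishes for $\sigma\ge\sigma_1+CT_0$. Finally, recover $Y'$ from (4.2). The other side is symmetric. ∎

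## 5. The proof of Theorem 3.1

We work on $t\ge t_0$, with $e^{a(t-t_0)}$ in (3.1), and translate time at the end. We fix $j_0=2N+4$ and then take $k_0$ large in terms of $N$.

### 5.1. Smooth layers

The two streams must be joined by a small amount of gas with intermediate velocities. Let $\varphi_\pm(z)$ be $q$-th powers of smooth nonnegative periodic functions, with disjoint supports and mean $1$. Choose a smooth $\lambda(\sigma,z)\in[0,1]$, independent of $\sigma$ for $|\sigma|\le1$, such that

- $\lambda=1$ if $\sigma\le-3/2$, or if $\sigma\le1$ and $z\in\operatorname{supp}\varphi_+$;
- $\lambda=0$ if $\sigma\ge3/2$, or if $\sigma\ge-1$ and $z\in\operatorname{supp}\varphi_-$.

Extend $U_\pm(T_0,\cdot)$ to $\mathbb R$ so that they equal $\pm1$ for $|\sigma|\ge1$. With $Y,V,P$ taken from the mixing wave, the velocity equation in (2.3) is

$$U_t+UU_\sigma=-\frac{Y_\sigma(Y_{tt}+2UY_{t\sigma}+U^2Y_{\sigma\sigma})+VP_\sigma}{1+Y_\sigma^2}.\tag{5.1}$$

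Let $U_0(t,\sigma,z)$ be its solution with final data $\lambda U_++(1-\lambda)U_-$ at $t=T_0$, and put $D_0=\partial_t+U_0\partial_\sigma$. For small $T_0$ this solution is classical. By uniqueness, $U_0=U_\pm$ on the support of $\varphi_\pm m_\pm$, and $U_0=\mp1$ for $\pm\sigma\ge2$.

**Lemma 5.1.** *On smaller domains, $U_0\in\mathcal C^{k_0-4}$. If $g_0,g_1,g_2\in\mathcal C^k$ with $k\le k_0-4$, then the solution of $D_0g=g_0g+g_1$ with $g=g_2$ at $t=T'/2$ belongs to $\mathcal C^k$ on smaller domains. It depends boundedly on $g_1$ and $g_2$.*

*Proof.* Only the holomorphic extension needs proof. In the wedge write $U_0=U_-+\tilde\lambda(U_+-U_-)$. The right side of (5.1) is quadratic in $U$, and $U_\pm$ are both solutions. Hence

$$D_0\tilde\lambda=\tilde\lambda(1-\tilde\lambda)\,\mathcal H(\alpha,\beta),$$

where $\mathcal H$ is holomorphic with bounded derivatives. So $\tilde\lambda=\lambda e^\psi/(1-\lambda+\lambda e^\psi)$, where $D_0\psi=\mathcal H$ and $\psi(T_0)=0$.

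As long as $|\psi|\le CT_0$, the characteristics of $D_0=\tilde\lambda D_++(1-\tilde\lambda)D_-$ satisfy

$$\dot\alpha=O(T_0)\alpha+2(1-\lambda)(1+O(T_0)),\qquad\dot\beta=O(T_0)\beta+2\lambda(1+O(T_0)).$$

Start at a complex point whose time $t$ is much smaller than the final time. Integrate along the segment from $t$ to the final time, which is almost real. Then $\alpha$ and $\beta$ are multiplied by $1+O(T_0)$ and receive increments of small argument. So they stay in a slightly larger sector.

The starting value of $\psi$ is determined from $\psi(T_0)=0$ by a contraction. The resulting flow is holomorphic in the starting point. It has bounded derivatives in $(\alpha,\beta,\lambda)$ for $0\le\lambda\le1$, because its coefficients do. Integration along the flow proves both statements. ∎

Let $m_*$ solve $\partial_tm_*+\partial_\sigma(m_*U_0)=0$ with $m_*(T_0)=1$, so that $m_*=1+O(T_0)$. Our first approximation is

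$$\mathcal W_0=\big(\varphi_+m_++\varphi_-m_-+\eta m_*,\ U_0,\ \bar\theta,\ Y,\ P\big).$$

### 5.2. The iteration

Let $\langle\cdot\rangle_z$ denote the mean in $z$, and let $\partial_z^{-1}$ be the mean-free primitive of the mean-free part. We replace the fourth equation of (3.5) by the pair

$$\langle Y_\sigma+vm\rangle_z=0,\qquad Y-\langle Y\rangle_z=h\,\partial_z^{-1}(Y_\sigma+vm),$$

and we treat the fifth equation in the same way. In the terms $E_i$, the derivatives are defined by (3.4). For $\mathcal W=\mathcal W_0+\mathcal W'$, write the resulting system as

$$\mathcal A\mathcal W'+\mathcal P(\mathcal W')=0,$$

where $\mathcal A$ is the linearization at $\mathcal W_0$ with $\eta=h=\varepsilon=0$.

We first construct an approximate right inverse $\mathcal R$ of $\mathcal A$. Lemma 4.3 needs sources that vanish at $t=0$, so we introduce a holomorphic cutoff. Set $\iota=1/(8q)$ and $t_1=\eta^{\iota/3q}$. Let $\pi$ be a polynomial that vanishes to order $3q$ at $0$, and such that $1-\pi$ vanishes to order $J$ at $1$. Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ near the wedge, and put

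$$\Psi=1-\zeta(\sigma)\Big(1-\pi\Big(\frac t{t+t_1}\Big)\Big).$$

On the complex domain, the derivatives of $\Psi$ up to order $q$ are $O(\eta^{-\iota}|r|^{2q})$. For real $t\ge t_0$, we have $1-\Psi=O(t_1^J)$ with all derivatives. We choose $J$ so that $t_1^J\le\varepsilon^{N+3}$.

Given a right side, $\mathcal R$ is defined in two steps.

1. Set $\langle Y'\rangle_z=\langle p'\rangle_z=0$, and read off the mean-free parts of $Y'$ and $p'$. Solve the three transport equations in the order $S'$, $U'$, $m'$, using Lemma 5.1 with zero final data. Errors $f_3,f_4$ remain only in the two mean equations.

2. Apply Lemma 4.3 to $\Psi f_3$ and $\Psi f_4$. Add the resulting $Y'$, the resulting pressure, and the mass $\varphi_+m'_++\varphi_-m'_-$. Add also the solution of the corresponding linearized velocity equation, with final data $\lambda(0,z)U'_++(1-\lambda(0,z))U'_-$.

The velocity added in the second step equals $U'_\pm$ on the support of $\varphi_\pm m_\pm$. So the linearized mass equation remains valid, and the only errors left are $(1-\Psi)f_3$ and $(1-\Psi)f_4$. The operator $\mathcal R$ has norm $O(\eta^{-\iota})$ and loses a fixed number of derivatives.

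Now set

$$\mathcal W'_0=0,\qquad\mathcal W'_{n+1}=-\mathcal R\,\mathcal P(\mathcal W'_n).$$

We claim that

$$\|\mathcal W'_1\|\le C\eta^{1-\iota},\qquad\|\mathcal W'_{n+1}-\mathcal W'_n\|\le C\eta^{(1-2\iota)(n+1)}.\tag{5.2}$$

The norms are those of $\mathcal C^k$, where $k$ drops at each step by a number depending only on $j_0$.

The only delicate point is the division by $m$ in (3.4). The mass in $\mathcal W_0$ is at least $c\eta$ on the real strip. On the complex domain, since $q\vartheta=1/4$, its real part is at least

$$c\,(\varphi_+|\alpha|^q+\varphi_-|\beta|^q+\eta).$$

The term $\mathcal P(0)$ is $O(\eta)$ in the two mean equations and $O(\eta^2)$ in the others. So, by (5.2) for the earlier iterates, the correction to the mass is $\varphi_+m'_++\varphi_-m'_-+o(\eta)$. Here

$$|m'_+|\le C\eta^{1-\iota}|\alpha|^{q-1}=o(|\alpha|^q+\eta),$$

and similarly for $m'_-$. Outside the wedge, the mass of the stream that is present has a positive lower bound for $t\ge t_0$. Hence the lower bounds for $m$ persist for all iterates and their convex combinations.

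Each $\varphi_\pm m_\pm$ is a $q$-th power times a nonvanishing factor. It follows that

$$|m|\ge c\eta,\qquad|\partial^jm|\le C\eta^{-j/q}|m|\quad(j\le k\le q).$$

Consequently each derivative in (3.4) costs at most $\eta^{-4}$. All the derivatives in the norm of $\mathcal C^k$ together cost at most $\eta^{-1}$, and so does a variation of $m$. The terms $E_i$ and their Lipschitz constants are therefore $O(\varepsilon\eta^{-10})$.

The other terms of $\mathcal P$ are quadratic in $\mathcal W'$ or contain a factor $\eta$ or $h$. So $\mathcal P$ has Lipschitz constant $O(\eta^{1-\iota})$ on the iterates, and (5.2) follows by induction.

We stop at $n=200(N+3)$. This fixes the choice of $k_0$, and the final time, which we call $2T$, is independent of $t_0$ and $\varepsilon$. On $[t_0,2T]$, system (3.5) holds up to $O(\varepsilon^{N+2})$ in $C^{j_0+10}$.

Two further properties pass through the iteration.

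- The entropy equation has no source other than $E_3$, so $S-\bar\theta=O(\varepsilon\eta^{-10})$.
- For $\pm\sigma\ge3$ we have $U=\mp1$ and $S=p=\bar\theta$, while $m$ and $Y$ depend only on $(\sigma\pm t,z)$.

Indeed, for a state of the second kind only the equations for $Y$ have an error, and this error depends only on $(\sigma\pm t,z)$. By Lemma 4.3, $\mathcal R$ preserves this structure and moves its threshold by at most $CT_0$.

### 5.3. Return to the original variables

The Jacobian of (3.3) is $hvm+O(\varepsilon^{N+2})\ge c\eta^3$. For fixed $x_1$, it is the derivative of $x_2$ with respect to $z$. So (3.3) is a diffeomorphism and defines fields $(\rho,u,\theta)$ that are $h$-periodic in $x_1$.

Since $|Y|<1$ for $|\sigma|\le3$, these fields coincide with (2.1) for $1\le|x_2|\le\pi/2$. They extend to $\mathbb T^2$ by (2.2), and they take values in $\mathcal K$ when $T_0$ is small. They satisfy (3.2) up to $O(\varepsilon^{N+1})$ in $C^2$.

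Each derivative costs at most $\eta^{-4}=\varepsilon^{-1/25}$. Material derivatives are bounded, and hence so is $\operatorname{div}u$. By (3.2), $\nabla p$ is bounded. The gradient of $S$ is small. This proves (3.6).

Set $G=\mathbf G\,\mathbf 1_{\{|\xi|^2\le A\log(1/\varepsilon)\}}$. For large $A$, the truncation changes the residual by $O(\varepsilon^N\mathbf M^{1/2})$. So (3.1) and the choice of $j_0$ give (3.8). For every $\varsigma<1$ we have $|\partial^j\mathbf G|\le C\varepsilon^{(24-j)/25}\mathbf M^\varsigma$. Taking $\varsigma$ close to $1$ gives (3.7).

Finally, for a continuous test function $\phi$,

$$\int\Phi(\rho,u,\theta)\,\phi\,dx=h\int_0^{2\pi/h}\!\!\int\Phi\,\phi(\sigma+hz,Y)\,vm\,d\sigma\,dz+o(1).$$

Here $m\to\varphi_+m_++\varphi_-m_-$, and on the support of $\varphi_\pm m_\pm$ the state tends to $\mathcal U_\pm$. Averaging in $z$ and using $|dx_2|=V\bar m\,d\sigma$ gives (3.9). ∎

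## 6. A priori estimate

From now on $-3<\gamma<-1$ and $F$ is admissible. Put $\hbar=\varepsilon^3$ and

$$[g](\xi)^2=\sum_{|i|\le2}\hbar^{2|i|}\|\partial_x^ig(\cdot,\xi)\|^2_{L^2_x},\qquad\|g\|=\sup_{t,\xi}\langle\xi\rangle^l[g].$$

Then $\sup_x|g|\le C\hbar^{-1}[g]$. In a bound $\varepsilon^{-C}$, the exponent depends only on $B$, $\mathcal K$ and $l$. In particular it does not depend on $N$. The constants in (3.6)–(3.8) affect only how small $\varepsilon$ must be.

Let $\bar b=\int b\,d\omega$ and $\nu[g]=\bar b\int|\xi-\xi_*|^\gamma g_*\,d\xi_*$. Write

$$\mathcal Lg=2Q(F,g)=Kg-\nu[F]g.$$

The frequency $\nu[F]$ is comparable to $\langle\xi\rangle^\gamma$.

**Lemma 6.1.** *Write $\xi'=\xi+r\omega$ with $|\omega|=1$. Then $[Kg](\xi)\le\int\mathbf k(\xi,\xi')[g](\xi')\,d\xi'$, where*

$$\mathbf k=Cr^{-1}(r+\langle\xi\rangle)^{\gamma-1}e^{-c(\xi\cdot\omega)^2}+Ce^{-c|\xi|^2}r^\gamma.\tag{6.1}$$

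*The kernel of the gain part of $K$ is also bounded by $Cr^{\gamma-2}$.*

*For large $l$ we can write $K=K_s+K_c$, where $K_c$ has a bounded kernel with fixed compact support, and*

$$[K_sg]\le\frac Cl\langle\xi\rangle^{\gamma-l}\|g\|$$

*with $C$ independent of $l$. Moreover, $\|Q(g,\tilde g)\|\le C_l\hbar^{-1}\|g\|\|\tilde g\|$.*

*Proof.* By (1.2) and Carleman's representation, the gain term of $Q(g,\tilde g)$ is bounded by

$$C\int\frac{|g(\xi')|}r\int_{(\xi_*'-\xi)\cdot\omega=0}\big(r^2+|\xi-\xi_*'|^2\big)^{\frac{\gamma-1}2}|\tilde g(\xi'_*)|\,d\xi'_*\,d\xi'.\tag{6.2}$$

The function $F$ and its scaled derivatives have a Gaussian bound. On the plane of integration, $|\xi'_*|\ge|\xi\cdot\omega|$. Splitting the plane at $|\xi-\xi_*'|=\langle\xi\rangle/2$ gives (6.1). Here we use that the inner integral of the power alone equals $Cr^{\gamma+1}$, because $\gamma<-1$. The bound $Cr^{\gamma-2}$ is immediate from (6.2).

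One of $|\xi'|$, $|\xi'_*|$ is at least $|\xi|/\sqrt2$. With the same inner integral, this gives the bilinear estimate.

Put $\varsigma=\xi\cdot\omega$. Then $|\xi'|^2=|\xi|^2-\varsigma^2+(r+\varsigma)^2$, so $\langle\xi\rangle+r\le C\langle\xi'\rangle\langle\varsigma\rangle$. Substitute $r=|\xi|y$. By dominated convergence,

$$\limsup_{|\xi|\to\infty}\langle\xi\rangle^{l-\gamma}\int\mathbf k\,\langle\xi'\rangle^{-l}d\xi'\le C\int_0^\infty\frac{y\,dy}{(1+y^2)^{l/2}}\le\frac Cl .$$

We take for $K_c$ the part of $K$ on $\{|\xi|,|\xi'|\le A,\ r\ge1/A\}$, with $A$ large. ∎

### 6.1. Stabilization by absorption

We first show that the linearized equation can be solved with polynomial loss, provided one may add an absorption $a_0+a_1\cdot\xi$ with $\operatorname{div}a_1=0$, and a multiple $\chi F$ of the background.

**Lemma 6.2.** *There are $C_1$ and $\Lambda\le\varepsilon^{-C_1}$ with the following property. For every $s$ with $\|s\|<\infty$ there are $g,\chi,a_0,a_1$, linear in $s$, such that $g(0)=0$, $\chi(0)=0$ and*

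$$\mathbf Tg-\varepsilon_t^{-1}\mathcal Lg+(\mathbf T\chi+a_0+a_1\cdot\xi)F-\varepsilon_t^{-1}\chi\,Q(F,F)=s.\tag{6.3}$$

*The functions $\chi,a_0\in\mathbb R$ and $a_1\in\mathbb R^2$ are trigonometric polynomials in $x$ with frequencies $0<|k|\le\Lambda$, and $\operatorname{div}a_1=0$. The norm $\|g\|$ and the $W^{1,\infty}_t$ norms of their Fourier coefficients are at most $\varepsilon^{-C_1}\|s\|$.*

*Proof.* **The feedback.** Let $V_0=\varepsilon^{-1/200}$ and $A_0=\varepsilon^{-1/10}$. We look for $g=g_1+g_2$ with $g_2$ supported in $|\xi|\le V_0$. Define

$$(\varrho,j)=\int(1,\xi_1,\xi_2)\,g_2\,d\xi,$$

and let $(\tilde\varrho,\tilde\jmath)$ be the projection onto the frequencies $0<|k|\le\Lambda$. Set

$$\chi=A_0\Delta^{-1}\operatorname{div}\tilde\jmath,\qquad a_0=A_0\tilde\varrho-\chi_t,\qquad a_1=A_0\tilde\jmath-\nabla\chi.$$

Then $\operatorname{div}a_1=0$, and the last two terms on the left of (6.3) add up to

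$$\mathcal Fg_2:=A_0(\tilde\varrho+\tilde\jmath\cdot\xi)F-\varepsilon_t^{-1}\chi\,Q(F,F).$$

We solve, with zero initial data,

$$\mathbf Tg_1+\varepsilon_t^{-1}(\nu[F]-K_s)g_1=s+\mathbf 1_{|\xi|>V_0}(\varepsilon_t^{-1}\mathcal L-\mathcal F)g_2,\tag{6.4}$$

$$\mathbf Tg_2=\mathbf 1_{|\xi|\le V_0}(\varepsilon_t^{-1}\mathcal L-\mathcal F)g_2+\varepsilon_t^{-1}K_cg_1.\tag{6.5}$$

For fixed $\varepsilon$ this is free transport plus a bounded operator, so the solution exists.

**Pointwise estimates.** Let $|\cdot|_{\mathbf M}$ be the norm of $L^2(dx\,d\xi/\mathbf M)$, and put

$$\mathcal I(t)=\sum_{|i|\le2}\hbar^{2|i|}|\partial_x^ig_2|_{\mathbf M}^2.$$

For large $l$, the term $K_s$ is absorbed by $\nu[F]$ in Duhamel's formula. Applied to (6.5), this gives

$$\|g_2\|\le\varepsilon^{-C}\big(\sup\mathcal I^{1/2}+\|g_1\|\big).$$

The last term of (6.4) has norm at most $e^{-cV_0^2}(\sup\mathcal I^{1/2}+\|g_2\|)$. For the first part of (6.1), this follows from the Cauchy inequality and $|\xi|^2\le(\xi\cdot\omega)^2+|\xi'|^2$. All other parts carry a Gaussian factor. Hence

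$$\|g_1\|\le C\|s\|+e^{-cV_0^2}\sup\mathcal I^{1/2}.\tag{6.6}$$

**Energy estimate.** Multiply (6.5) by $g_2/\mathbf M$ and integrate. Write $\mathcal J=|\langle\xi\rangle^{\gamma/2}\mathbf P_1g_2|_{\mathbf M}$. By (1.4), $\mathbf L_{\mathbf M}$ yields the dissipation $c\varepsilon^{-1}\mathcal J^2$.

The terms $Q(G,g_2)$ and $\chi Q(F,F)$ are microscopic. By (3.7), they contribute at most $CA_0\varepsilon^{-1/4}|g_2|_{\mathbf M}\mathcal J$. The first part of $\mathcal F$ yields the damping $A_0\|(\tilde\varrho,\tilde\jmath)\|^2_{L^2}$, up to an error $CA_0\varepsilon^{3/4}|g_2|^2_{\mathbf M}$.

It remains to estimate $\iint(\mathbf T\log\mathbf M)\,g_2^2/\mathbf M$. By (3.6),

$$\mathbf T\log\mathbf M=\theta^{-1}(\xi-u)\cdot\nabla u\,(\xi-u)+O(\langle\xi\rangle^3).$$

The terms containing $\mathbf P_1g_2$ are at most $C\varepsilon^{-1/25}V_0^5|g_2|_{\mathbf M}\mathcal J$. In the term quadratic in $\mathbf P_0g_2$, we may integrate over all $\xi$ at a negligible cost. Since $\operatorname{div}u$ is bounded, this term equals

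$$2\int\frac{(j-\varrho u)\cdot\nabla u\,(j-\varrho u)}{\rho\theta}\,dx+O(|g_2|^2_{\mathbf M}).\tag{6.7}$$

Split $(\varrho,j)$ into its mean $(\bar\varrho,\bar\jmath)$, the part $(\tilde\varrho,\tilde\jmath)$, and the part $(\varrho^\sharp,j^\sharp)$ with frequencies above $\Lambda$. For the mean,

$$(\bar\jmath-\bar\varrho u)\cdot\nabla u\,(\bar\jmath-\bar\varrho u)=(\bar\jmath-\bar\varrho u)\cdot\nabla\big(\bar\jmath\cdot u-\tfrac12\bar\varrho|u|^2\big).$$

An integration by parts and (3.6) bound its contribution by $C|g_2|^2_{\mathbf M}$. The other terms of (6.7) are at most

$$C\varepsilon^{-1/25}|g_2|_{\mathbf M}\big(\|(\tilde\varrho,\tilde\jmath)\|_{L^2}+\|(\varrho^\sharp,j^\sharp)\|_{L^2}\big).$$

The first of these is absorbed by the damping, because $A_0\ge\varepsilon^{-2/25}$.

For the second we use the averaging lemma [10]: velocity averages over a bounded set belong to $L^2_tH^{1/2}_x$ when $g_2$ and $\mathbf Tg_2$ belong to $L^2$. The constant is polynomial in $V_0$, and $\mathcal F$ is bounded independently of $\Lambda$. Since $g_2(0)=0$, equation (6.5) gives

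$$\int_0^t\|(\varrho^\sharp,j^\sharp)\|^2_{L^2}\le\varepsilon^{-C}\Lambda^{-1}\Big(\int_0^t|g_2|^2_{\mathbf M}+\|g_1\|^2\Big).$$

We take for $\Lambda$ a sufficiently large power of $1/\varepsilon$.

The same estimates apply to $\hbar^{|i|}\partial_x^ig_2$. The commutators are $O(\hbar\varepsilon^{-2}\mathcal I)$. Altogether,

$$\mathcal I(t)\le C\int_0^t\mathcal I+\varepsilon^{-C}\|g_1\|^2.$$

Gronwall's inequality and (6.6) give $\|g_1\|+\|g_2\|\le\varepsilon^{-C}\|s\|$.

**Time derivatives.** By (6.4) and (6.5), $\partial_tg_1$ and $\partial_tg_2$ are bounded in $L^2_x$ by $\varepsilon^{-C}\langle\xi\rangle^{1-l}\|s\|$. Take moments of (6.5) and differentiate once in $t$. The source $s$ does not appear in (6.5), so the Fourier coefficients of $(\tilde\varrho,\tilde\jmath)$ are bounded by $\varepsilon^{-C}\|s\|$ in $W^{2,\infty}_t$. This gives the bounds for $\chi$, $a_0$ and $a_1$. ∎

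### 6.2. Fast particles

We now produce the absorption from nonnegative initial data.

**Lemma 6.3.** *Given $C_2$, there is $C_3$ with the following property. For every $0<\tau\le\varepsilon^{C_3}$ there is a number $0<a\le\varepsilon^{-C_3}\tau$, independent of $F$, such that the following holds. Let $F$ have rate $a$, and let $a_0,a_1$ be as in Lemma 6.2, with Fourier coefficients bounded by $\tau$ in $W^{1,\infty}_t$. Then there is $H$ with $H(0)\ge0$ and*

$$\mathbf TH-\varepsilon_t^{-1}\mathcal LH=(a+a_0+a_1\cdot\xi)F+\mathfrak e,\tag{6.8}$$

$$\|H\|\le\varepsilon^{-C_3}\tau,\qquad\|\mathfrak e\|\le\varepsilon^{C_2}\tau+Ca^2.$$

*Both $H$ and $\mathfrak e$ are affine in $(a_0,a_1)$. Their linear parts satisfy the same bounds without the term $a^2$.*

*Proof.* Let $V_1=\varepsilon^{-3}$. Let $V_2\ge V_1$ and $R\gg V_2$ be powers of $1/\varepsilon$, to be chosen at the end. The exponents $C$ below do not depend on $V_2$ or $R$.

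**The initial data.** For $0<|k|\le\Lambda$ put $e_k=k/|k|$, and let $e_k^\perp$ be its rotation by $\pi/2$ in the plane. Since $\operatorname{div}a_1=0$,

$$e^{at}(a_0+a_1\cdot\xi)=\sum_ke^{ik\cdot x}\big(c^0_k(t)+c^1_k(t)\,e_k^\perp\cdot\xi\big).$$

Extend $c_k^n$, $n=0,1$, by a linear extension operator to Lipschitz functions supported in $[-1,2]$. Cut off their Fourier transforms smoothly at the frequency $|k|V_2$. This gives functions $\Phi^n_k(y)$, supported in $|y|\le V_2$ and bounded by $C\Lambda\tau$, such that

$$\int e^{-i|k|yt}\,\Phi^n_k(y)\,dy=c^n_k(t)+O(\tau/V_2).$$

For each $k$ we use the velocity coordinates $\xi=ye_k+R(\zeta_1e_k^\perp+\zeta_2e_3)$ and the set

$$\mathcal O_k=\{|y|\le V_2,\ 1\le|\zeta|\le2\}.$$

Choose smooth functions $\psi_0(\zeta)$ and $\psi_1(\zeta)$ supported in $1<|\zeta|<2$, with $\psi_0$ and $\psi_1/\zeta_1$ radial, such that

$$\bar b\int|\zeta|^\gamma\psi_0\,d\zeta=1,\qquad-\gamma\bar b\int|\zeta|^{\gamma-2}\zeta_1\psi_1\,d\zeta=1.$$

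Define the free flow

$$H_0=H_*+\operatorname{Re}\sum_k\sum_{n=0,1}\varepsilon R^{n-\gamma-2}e^{ik\cdot x-i|k|yt}\,\Phi^n_k(y)\psi_n(\zeta),\qquad H_*=\Lambda\tau R^{-\gamma-1}\sum_k\mathbf 1_{\mathcal O_k}.$$

For small $\varepsilon$ the term $H_*$ dominates, so $H_0\ge0$. We set $a=\varepsilon^{-1}\nu[H_*](0)$. The function $H_0$ is supported in $R\le|\xi|\le3R$, and

$$a\le\varepsilon^{-C}V_2R\tau,\qquad[H_0]\le\varepsilon^{-C}R^{-\gamma-1}\tau,\qquad\int[H_0]\,d\xi\le\varepsilon^{-C}V_2R^{1-\gamma}\tau.\tag{6.9}$$

**The absorption.** For $|\xi|\le V_1$ and $\xi_*\in\mathcal O_k$,

$$|\xi-\xi_*|^\gamma=R^\gamma|\zeta|^\gamma\Big(1-\gamma\,\frac{(\zeta_1e_k^\perp+\zeta_2e_3)\cdot\xi}{R|\zeta|^2}+O(V_2^2R^{-2})\Big).$$

By the parity and normalization of $\psi_0$, $\psi_1$ and $H_*$,

$$\big[\varepsilon_t^{-1}\nu[H_0]-a-a_0-a_1\cdot\xi\big]\le\varepsilon^{-C}\tau\,(V_2^{-1}+V_2^3R^{-1})+Ca^2.\tag{6.10}$$

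For these $\xi$, the function $-\mathcal LH_0$ equals $\nu[H_0]F$ minus the gain term. By Lemma 6.1 and (6.9), on $|\xi|\le R/2$ the gain term is at most

$$CR^{\gamma-2}\int[H_0]\,d\xi\le\varepsilon^{-C}V_2R^{-1}\tau.\tag{6.11}$$

**The scattered particles.** Define

$$\mathbf TH_{n+1}=\varepsilon_t^{-1}\mathbf 1_{|\xi|\ge V_1}\mathcal LH_n,\qquad H_{n+1}(0)=0,\qquad H=\sum_{n=0}^{n_0}H_n.$$

Since $V_1^\gamma\le\varepsilon^3$, Lemma 6.1 gives

$$\|H_n\|\le\varepsilon^n\|H_0\|\le\varepsilon^{n-C}R^{l+2}\tau.\tag{6.12}$$

To measure the effect of these particles on the slow gas, we use a weaker norm. Let $\gamma'=\max(\gamma,-3/2)$ and

$$\mathcal N(g)=\sup_t\Big(\sup_\xi[g]+\int\langle\xi\rangle^{\gamma'}[g]\,d\xi\Big).$$

Because $\gamma<-1$, the first part of (6.1) has integral $O(\langle\xi\rangle^\gamma)$ in $\xi'$. Hence

$$[\mathcal Lg]\le C\langle\xi\rangle^\gamma\mathcal N(g).\tag{6.13}$$

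By (1.2), each outgoing velocity has a bounded density on a sphere of diameter $|\xi-\xi_*|$. Since $\gamma'>-2$, the mean of $\langle\cdot\rangle^{\gamma'}$ over any such sphere is at most $C\langle\xi-\xi_*\rangle^{\gamma'}$. Therefore

$$\int_{|\xi|\ge V_1}\langle\xi\rangle^{\gamma'}[\mathcal Lg]\,d\xi\le C\int\big(\langle\xi\rangle^{\gamma'}+e^{-cV_1^2}\big)\langle\xi\rangle^\gamma[g]\,d\xi.\tag{6.14}$$

On $|\xi|\ge R/2$, (6.1) and (6.9) give $[\mathcal LH_0]\le\varepsilon^{-C}R^{-1}\tau$. Together with (6.11) and (6.14), this yields

$$\mathcal N(H_1)\le\varepsilon^{-C}V_2R^{1+\gamma'}\tau.$$

For $n\ge1$, (6.13) and (6.14) give $\mathcal N(H_{n+1})\le\varepsilon\,\mathcal N(H_n)$.

**Conclusion.** By construction,

$$\mathbf TH-\varepsilon_t^{-1}\mathcal LH=-\varepsilon_t^{-1}\mathbf 1_{|\xi|<V_1}\mathcal LH-\varepsilon_t^{-1}\mathbf 1_{|\xi|\ge V_1}\mathcal LH_{n_0}.$$

The function $F$ is exponentially small on $|\xi|\ge V_1$. So (6.10)–(6.13) give (6.8) with

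$$\|\mathfrak e\|\le\varepsilon^{-C}\tau\big(V_2^{-1}+V_2^3R^{1+\gamma'}+\varepsilon^{n_0}R^{l+2}\big)+Ca^2.$$

Since $1+\gamma'<0$, we can choose $V_2$, then $R$, then $n_0$, so that the first term is at most $\varepsilon^{C_2}\tau$. The remaining bounds follow from (6.9) and (6.12). ∎

## 7. The proof of Theorem 3.2

Take $C_2=C_1+1$ in Lemma 6.3. Let $N$ be large in terms of $C_1$ and $C_3$. Put $\tau=\varepsilon^{N-1-C_1}$, and let $a$ be the number given by that lemma.

For $s$ in the ball $\|s\|\le\varepsilon^{N-1}$, Lemma 6.2 gives $g,\chi,a_0,a_1$, and Lemma 6.3 then gives $H$. We look for a solution in the form

$$f=e^{-at}(F+\tilde f),\qquad\tilde f=\chi F+g+H.$$

The factor $e^{-at}$ accounts for the uniform absorption by $H_*$, which was needed for positivity. This is why $F$ was built with the Knudsen number $\varepsilon_t$.

Equation (1.1) is equivalent to

$$\mathbf T\tilde f-\varepsilon_t^{-1}\mathcal L\tilde f-aF+\mathcal E=a\tilde f+\varepsilon_t^{-1}Q(\tilde f,\tilde f).$$

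By the definition of $\mathcal E$,

$$(\mathbf T-\varepsilon_t^{-1}\mathcal L)(\chi F)=(\mathbf T\chi)F-\varepsilon_t^{-1}\chi\,Q(F,F)+\chi\mathcal E.$$

We add (6.3) and (6.8) to this identity. All the absorption terms cancel, and (1.1) becomes

$$s=-\mathcal E-\chi\mathcal E-\mathfrak e+a\tilde f+\varepsilon_t^{-1}Q(\tilde f,\tilde f).\tag{7.1}$$

We have $\|\mathcal E\|\le C\varepsilon^N$ and $\|\mathfrak e\|\le\varepsilon^N+Ca^2$. The map $s\mapsto\mathfrak e$ has Lipschitz constant at most $\varepsilon$. There is $C_4$, independent of $N$, such that $a$, $\|\chi\|_{C^2_x}$ and $\|\tilde f\|$ are at most $\varepsilon^{N-C_4}$. The maps $s\mapsto\chi$ and $s\mapsto\tilde f$ have Lipschitz constants at most $\varepsilon^{-C_4}$.

For $N\ge2C_4+10$, Lemma 6.1 shows that the right side of (7.1) is a contraction of the ball. Its fixed point gives a solution of (1.1) with

$$|f-F|\le C\big(a+\hbar^{-1}\|\tilde f\|\big)\langle\xi\rangle^{-l}\le\varepsilon\langle\xi\rangle^{-l}.$$

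Finally, $f(0)=F(0)+H(0)\ge0$. By the proof of Lemma 6.1, the gain and loss terms are bounded bilinear maps on $L^\infty(\langle\xi\rangle^l)$. So solutions in this space are unique, and the usual iteration with the loss term taken implicitly constructs a nonnegative one on each short time interval. Hence $f\ge0$ on $[0,T]$. This proves Theorem 3.2, and with it Theorem 2.1. ∎
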